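# Renormalization of spontaneously broken $U(N)$ gauge theory on noncommutative spacetime beyond one loop

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine how far in the loop expansion a $U(N)$ gauge theory with Higgs fields can be renormalized on noncommutative spacetime. For any $N$ and any $R_\xi$ gauge, the ultraviolet divergences of all 1PI functions are removed through two loops by renormalizing the fields and parameters of the classical action. The same holds to all orders for graphs of genus zero. At three loops a single divergence is left, which we compute in closed form. It is nonlocal and proportional to $(1-n)^2$, where $n$ is the number of adjoint Majorana fermions. The completely broken theory is thus renormalizable at three loops if and only if $n=1$.

## 1. Introduction

Field theory on noncommutative (NC) spacetime arises as a limit of string theory [1]. Its Feynman rules contain momentum dependent phases, which make nonplanar loops converge in the ultraviolet (UV) but leave singularities in the infrared (IR) [2]. Since these singularities are integrated over in larger graphs, renormalizability at one order gives little assurance about the next.

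Unbroken $U(N)$ theories are renormalizable at one loop, with and without matter [3]. Spontaneous breaking is more delicate, and some broken scalar models fail already at that order [4]. Positive one loop results were obtained by Petriello for broken $U(1)$ [5] and by Liao for $U(2)$ [6] and $U(1)\times U(1)$ [7]. The $U(2)$ analysis covers functions with up to three legs in the gauge $\xi=1$, and leaves open the four point functions, general $N$ and fermions. Beyond one loop there are results for scalar theories [8, 9]. We know of none that settles the question for a broken gauge theory.

The closest general work is that of Chepelev and Roiban [10]. They proved a convergence theorem for unsubtracted massive NC graphs. They also argued diagrammatically that, in scalar theories, certain nonplanar subdivergences can be absorbed in the mass, while chains of nonplanar self-energies cannot. Nicholson [11] argued by comparison with the $1/N$ expansion that the planar subdivergences of NC gauge theories can be removed by parameter renormalization, and that UV-IR mixing threatens consistency beyond one loop. We use ideas from both works. What we add is a convergence theorem that includes the subtractions, its application to the Higgs phase, and the exact form of the first divergence that survives.

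Section 2 defines the model and states the result. Section 3 derives it and lists the renormalization constants, and section 4 summarizes. The convergence theorem is proved in Appendix A.

## 2. The model

### 2.1 Conventions

We work in Euclidean space with $[\hat x_\mu,\hat x_\nu]=i\theta_{\mu\nu}$, where $\theta$ is an invertible $4\times4$ matrix. All products of fields are Moyal products,

$$f_1\star f_2=\exp\left(\tfrac i2\theta_{\mu\nu}\partial^x_\mu\partial^y_\nu\right)f_1(x)f_2(y)\Big|_{y=x},$$

and the star is suppressed. We regularize in $d=4-2\epsilon$ dimensions and write $\Delta_\epsilon=1/(16\pi^2\epsilon)$. The additional directions, which we call transverse, are commutative.

A 1PI function is called *finite* if it has no pole at $\epsilon=0$ after smearing with any Schwartz function of the four dimensional external momenta. Exceptional momenta are not excluded from the smearing.

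### 2.2 Classical Lagrangian

The gauge field is $G_\mu=G^A_\mu t^A$, with ${\rm Tr}\,t^At^B=\frac12\delta^{AB}$ and $t^0=1_N/\sqrt{2N}$. The scalar $\Phi$ is an $N\times M$ matrix, $1\le M\le N$, whose columns are fundamentals. We also allow $n\ge0$ adjoint Majorana fermions of a common mass $m_\psi>0$. The Lagrangian is

$$
\begin{aligned}
{\cal L}_{\rm class}={}&\tfrac12{\rm Tr}\,G_{\mu\nu}G_{\mu\nu}+{\rm Tr}\,(D_\mu\Phi)^\dagger D_\mu\Phi-\mu^2\,{\rm Tr}\,\Phi^\dagger\Phi\\
&+\lambda\,{\rm Tr}\,\Phi^\dagger\Phi\Phi^\dagger\Phi+\sum_{a=1}^n{\rm Tr}\,\bar\psi_a(\gamma_\mu D_\mu+m_\psi)\psi_a ,
\end{aligned}\tag{1}
$$

where $G_{\mu\nu}=\partial_\mu G_\nu-\partial_\nu G_\mu-ig[G_\mu,G_\nu]$, $D_\mu\Phi=\partial_\mu\Phi-igG_\mu\Phi$ and $D_\mu\psi=\partial_\mu\psi-ig[G_\mu,\psi]$. For $\mu^2,\lambda>0$ we expand

$$\Phi=\phi+\phi_0,\qquad \phi_0=\frac v{\sqrt2}\begin{pmatrix}0\\1_M\end{pmatrix},\qquad v^2=\mu^2/\lambda ,$$

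which breaks $U(N)$ to $U(N-M)$. For $n=0$, the model of Ref. [5] is $N=M=1$ and that of Ref. [6] is $N=2$, $M=1$.

### 2.3 Gauge fixing and ghost terms

For $\xi>0$ we add

$${\cal L}_{\rm g.f.}+{\cal L}_{\rm ghost}=\frac1\xi{\rm Tr}\,f^2-2\,{\rm Tr}\,\bar c\,{\sf s}f,\qquad f=\partial_\mu G_\mu+\frac{ig\xi}2\left(\phi\phi_0^\dagger-\phi_0\phi^\dagger\right),\tag{2}$$

with the BRS variations ${\sf s}G_\mu=\partial_\mu c+ig[c,G_\mu]$ and ${\sf s}\phi=igc\Phi$. Every propagator has the form

$$D(k)=\int_0^\infty\frac{d\alpha}\alpha\,\alpha^{\delta/2}\,u(\sqrt\alpha\,k,\sqrt\alpha\,m)\,e^{-\alpha k^2}.\tag{3}$$

Here $\delta=2$ for bosons and ghosts, $\delta=1$ for fermions, and $m$ stands for the mass parameters. The function $u$ is polynomial in its first argument and smooth in its second. For vector fields this form follows on combining the two denominators with a Feynman parameter. We write $D^T$ for (3) restricted to $\alpha\le T$.

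For $M=N$ all fields are massive and we use the full propagators. The gauge bosons then have mass $m_Z=gv/\sqrt2$. For $M<N$ some gauge bosons and ghosts are massless. In that case we isolate the UV divergences by using $D^T$, with an arbitrary fixed $T$, as an IR regulator.

### 2.4 Renormalization constants and counterterms

We use the constants of Ref. [6],

$$
\begin{gathered}
G_{\rm B}=Z_G^{1/2}G,\qquad \Phi_{\rm B}=Z_\phi^{1/2}\left[\phi+\phi_0(1+\delta v/v)\right],\qquad c_{\rm B}=Z_cc,\\
g_{\rm B}=Z_G^{-1/2}Z_gg,\qquad \lambda_{\rm B}=Z_\phi^{-2}Z_\lambda\lambda,\qquad \mu^2_{\rm B}=Z_\phi^{-1}(\mu^2+\delta\mu^2),
\end{gathered}\tag{4}
$$

together with a field and a mass renormalization for the fermions. The function $f$ is kept in terms of renormalized quantities, and ${\sf s}$ becomes the BRS variation of the bare fields. The bare action is therefore BRS invariant. Finite parts may be added to the constants, for instance to cancel the tadpole. They act as extra vertices of higher order and do not affect the arguments below.

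**Theorem.** *For all $N,M,n,\xi$ and $\theta$ as above, the constants (4) can be chosen so that:*

1. *all 1PI functions are finite through two loops;*
2. *the genus zero part of every 1PI function is finite to all orders;*
3. *the only pole at three loops is the one given in Eq. (12).*

*For $n=1$ this pole vanishes. For $M=N$ and $n\ne1$ it cannot be cancelled by any counterterm built from star products of fields and their derivatives.*

## 3. Divergences and renormalization constants

### 3.1 Ribbon graphs and trivial subgraphs

We regard each matrix entry as a separate field. The vertices are cyclically ordered by the star product, so a 1PI graph $\Gamma$ is a ribbon graph, drawn on a closed surface of genus $h$. A face is *external* if external legs are attached to it and *internal* otherwise. Let $B\ge1$ be the number of external faces, and let $P_b$ be the total momentum entering the $b$th one.

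For a subgraph $H$, let $\Lambda(H)$ be its space of loops and $L(H)=\dim\Lambda(H)$. Let $Y\subset\Lambda(\Gamma)$ be spanned by the boundaries of the internal faces. If we puncture each external face, $Y$ consists of the loops that are homologically trivial on the punctured surface.

It is known [12, 2, 10] that the Moyal phase does not depend on momenta circulating in $Y$. The other loop momenta can be chosen so that the phase is $e^{i\Theta}$ times a phase depending only on the external momenta, where

$$\Theta=\sum_{j=1}^hk_j\theta k_j'+\sum_{b=1}^{B-1}\ell_b\theta P_b .\tag{5}$$

Here $k_j,k_j'$ run around the handles and $\ell_b$ around the external faces.

Define

$$r(H)=L(H)-\dim\big(Y\cap\Lambda(H)\big),$$

and call $H$ *trivial* if $r(H)=0$. A connected subgraph $\gamma$ is trivial exactly when three conditions hold:

- it has genus zero;
- the parts of $\Gamma$ attached to different faces of $\gamma$ are joined only through $\gamma$;
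- all external legs of $\Gamma$ lie in one face of $\gamma$.

Indeed, if $\gamma$ is trivial, the intersection form vanishes on its loops, so its genus is zero. Each of its boundary circles is homologically trivial, so it separates the surface and leaves all punctures on one side. Conversely, the three conditions make the boundary circles homologically trivial, and these circles span $\Lambda(\gamma)$.

A trivial subgraph may therefore have legs on several faces. All but one of those faces are then filled by vacuum graphs.

Let $C(\gamma)$ be the MS counterterm of a 1PI graph $\gamma$ with its phases omitted. We define $R(\Gamma)$ by summing over all families of vertex disjoint trivial 1PI subgraphs, including the empty family, and replacing each member by its counterterm. Every subgraph of a trivial graph is trivial, so the recursion that determines $C(\gamma)$ is the ordinary one.

### 3.2 Subtractions as counterterms

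We now show that $\sum_\Gamma R(\Gamma)$ is the perturbation series generated by (4).

Consider an auxiliary theory on commutative spacetime. Replace every entry of every field by a $K\times K$ matrix, replace $\phi_0$ by $\phi_0\otimes1_K$, include the new indices in the traces, and multiply the action by $K$. This is an ordinary $U(NK)$ gauge theory. It has the same ribbon graphs, with the phase replaced by the weight $K^{2-2h-B}$ and one trace for each external face [13].

For $K\ge4$ there are no identities among products of traces of degree at most four. Hence the sum of $C(\gamma)$ over genus zero graphs with $b$ external faces equals the coefficient of $K^{2-b}$ in the $b$-trace part of the auxiliary counterterm action.

The form of that action is given by the standard renormalization theorem [14, 15]. In an ordinary gauge theory with vector-like fermions and the linear gauge (2), the MS counterterms follow from renormalizing the fields linearly and renormalizing the parameters of the most general invariant Lagrangian. The gauge fixing term is unchanged. Treating $\phi_0$ as a background field, these renormalizations respect all rigid symmetries [15].

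In the auxiliary theory this gives three kinds of terms:

(a) the terms generated by (4), with constants that have limits as $K\to\infty$;

(b) a second quartic coupling $\kappa\,({\rm Tr}\,\Phi^\dagger\Phi)^2$, with $\kappa$ of order $K^0$ and with $\Phi=\phi+\phi_0(1+\delta v/v)$;

(c) terms arising because the $U(1)$ and $SU(NK)$ parts of $G$, $c$ and $\psi$ renormalize differently.

Every term of type (c) has at least two traces. One of them is ${\rm Tr}\,G_\mu$, ${\rm Tr}\,c$ or ${\rm Tr}\,\psi$, possibly differentiated. From now on all constants denote their $K\to\infty$ limits, and we write $\delta_0\mu^2$ for the mass counterterm in (a).

Return to the NC theory. No net momentum enters any face of a trivial $\gamma$. By (5), its phase is therefore the product of the Moyal phases of the ordered legs on its faces. Contracting $\gamma$ produces a vertex that is a product of star traces.

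By section 3.1, one of these traces is connected to the external legs, and each of the others is closed off by a separate vacuum graph. Conversely, inserting a genus zero graph at any vertex of this kind gives a trivial subgraph. The symmetry factors are the usual ones, since they are the same as in the auxiliary theory. Summing over the vacuum graphs thus replaces a counterterm $O_1\cdots O_b$ by

$$\sum_iO_i\prod_{j\ne i}\langle O_j\rangle ,$$

where $\langle O\rangle$ is the sum of the 1PI vacuum graphs with one insertion of $O$.

In a term of type (c), the trace containing a single field is attached by a single line. Since $\Gamma$ is 1PI, that line must be its only external leg. The one point functions of $G_\mu$, $c$ and $\psi$ vanish, respectively by the rotation $x\to-x$ (which preserves $\theta$), by ghost number and by fermion parity. So (c) does not contribute.

Term (b) becomes a mass term. The complete counterterm action is therefore of the form (4), with

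$$\delta\mu^2=\delta_0\mu^2-2\kappa\chi,\qquad \chi=\frac M2(v+\delta v)^2+\langle{\rm Tr}\,\phi^\dagger\phi\rangle .\tag{6}$$

Since $\kappa$ starts at one loop, this determines $\delta\mu^2$ order by order. In the genus expansion, the handles of the vacuum graphs in $\chi$ are counted as part of the full graph.

### 3.3 Convergence criterion

A 1PI graph with $E_B$ boson or ghost legs and $E_F$ fermion legs has mass dimension $\omega=4-E_B-\frac32E_F$.

**Lemma.** *Suppose that*

$$w(H)\equiv\sum_{i=1}^s\omega(\gamma_i)-4r(H)<0\tag{7}$$

*whenever $H\subseteq\Gamma$ is a vertex disjoint union of nontrivial 1PI graphs $\gamma_1,\dots,\gamma_s$. Then $R(\Gamma)$ is finite.*

The proof is in Appendix A. The inequality is of the type found in Ref. [10] for graphs without subtractions.

For $s=1$ we have $\omega\le3$ and $r\ge1$, so (7) always holds. For $s\ge2$, each $\gamma_i$ is joined to the rest of $\Gamma$ by at least two lines, so $\omega(\gamma_i)\le2$. Moreover, contracting the $\gamma_i$ leaves a 1PI graph with at least two vertices. Hence

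$$L(\Gamma)\ge L(H)+1\ge s+1 .\tag{8}$$

### 3.4 Two loops, and genus zero to all orders

By (8), a violation of (7) requires at least three loops. This proves part 1 of the theorem.

Now let $h=0$ and $s\ge2$, and suppose $\omega(\gamma_i)>0$. Then $\gamma_i$ has at most three legs. Each connected piece of the rest of $\Gamma$ uses at least two of them, so there is exactly one such piece. It lies in one face of $\gamma_i$.

Since $\gamma_i$ is nontrivial, it must have a third leg, which is external and lies in another face. Thus $\omega(\gamma_i)=1$, and $\gamma_i$ contains the whole boundary of an external face of $\Gamma$.

Suppose there are $s_1$ components of this kind. The boundaries of the external faces obey only one linear relation modulo $Y$, so $r(H)\ge\max(1,s_1-1)$. Therefore

$$\sum_i\omega(\gamma_i)\le s_1\le r(H)+1<4r(H).$$

Every genus zero graph satisfies (7), which proves part 2.

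### 3.5 Three loops

At three loops, (7) can fail only if $s=2$, $r(H)=1$, and both $\gamma_i$ are one loop self-energies of bosons or ghosts. Being nontrivial, each has its two legs on opposite faces.

The graph $\Gamma$ is then a single loop with these two insertions. They divide the loop into two arcs, and each arc belongs to one face of $\Gamma$. The condition $r(H)=1$ says that one arc carries no external legs. Such a graph contains exactly one pair $H$, and $w(H)=0$.

Let $\Pi$ be the nonplanar one loop self-energy. Let $D+{\cal D}$ be the inverse of the Hessian $S''$ of the gauge fixed classical action in the presence of external fields, so that ${\cal D}$ collects the tree chains with at least one external leg. Expand $\frac12{\rm Tr}\ln(S''+\Pi)$ to second order in $\Pi$, with the usual signs for anticommuting fields. The terms with one empty arc sum to

$$-\tfrac12{\rm Tr}\,({\cal D}\,\Pi D\,\Pi).\tag{9}$$

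Appendix A shows that the only pole of (9) is simple. It comes from the logarithmic integration in which the two self-energies carry large opposite loop momenta $\pm\ell$. Its residue is obtained by setting the masses and the leg momenta in both integrands to zero.

In this limit the ghost self-energy vanishes, since it is proportional to the antighost momentum. Self-energies with a scalar leg vanish too: at $v=0$ a single $\Phi$ cannot stand alone on a face, because it turns a gauge index into a flavour index. Only the structure ${\rm Tr}\,G_\mu\,{\rm Tr}\,G_\nu$ remains.

Its integrand can be read off from the auxiliary theory in a constant diagonal background $G_\mu={\rm diag}(a_{i\mu})$. For the $ij$ component put $Q=\ell+g(a_i-a_j)$. The gauge field operator has determinant

$$\det\left(Q^2\delta_{\mu\nu}-Q_\mu Q_\nu+\ell_\mu\ell_\nu/\xi\right)=(Q^2)^{d-2}(\ell\cdot Q)^2/\xi .$$

The ghost operator is $\ell\cdot Q$ and cancels the last factor. Each Majorana fermion contributes $-\ln Q^2$, and $\Phi$ contributes no double trace. The relevant integrand is therefore

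$$\tfrac12(d-2-2n)\sum_{ij}\ln Q^2\tag{10}$$

for every $\xi$.

We take the term bilinear in $a_i$ and $a_j$, use ${\rm Tr}\,G_\mu=\sqrt{N/2}\,G^0_\mu$, and restore the phase. At $d=4$ the leading part of the $G^0$ self-energy is

$$\Pi_{\mu\nu}(k)\simeq-N(1-n)g^2\int\frac{d^4\ell}{(2\pi)^4}\,e^{i\ell\theta k}\,t_{\mu\nu}(\ell),\qquad t_{\mu\nu}=\frac2{\ell^2}\left(\delta_{\mu\nu}-\frac{2\ell_\mu\ell_\nu}{\ell^2}\right).\tag{11}$$

This is the known quadratic IR singularity, proportional to the difference between the numbers of bosonic and fermionic states [16].

In $\Pi D\Pi$ we use the loop momenta $\ell$ and $q=\ell_1+\ell_2$. The pole does not depend on $q$, so the $q$ integration gives

$$\int\frac{d^4q}{(2\pi)^4}e^{iq\theta k}=\frac{\delta^4(k)}{\det\theta}.$$

At $k=0$ the $G^0$ propagator is $D_0\delta_{\mu\nu}$, with $D_0=1/m_Z^2$ for $M=N$. Also $t_{\mu\rho}t_{\rho\nu}=4\delta_{\mu\nu}/\ell^4$. Each of the two transverse integrations supplies a factor $|\ell|^{-2\epsilon}$, so the $\ell$ integration has the pole

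$$4\int_{|\ell|>1}\frac{d^4\ell}{(2\pi)^4}\,|\ell|^{-4-4\epsilon}=2\Delta_\epsilon .$$

The remaining integrand falls off in the transverse part of $k$. At $\epsilon=0$ that integration just sets this part to zero. Transverse tensor structures are of order $\epsilon$ and do not affect a simple pole.

Inserting these factors in (9), the entire three loop divergence of the effective action is

$$S^{(3)}_{\rm pole}=-\Delta_\epsilon\,\frac{N^2(1-n)^2g^4D_0}{(2\pi)^4\det\theta}\int d^4x\,d^4y\;{\cal D}^{00}_{\mu\mu}(x,y),\tag{12}$$

where ${\cal D}^{00}$ is the $G^0G^0$ component. This proves part 3, and (12) vanishes for $n=1$.

It remains to show that (12) is nonlocal for $M=N$. Take as external field the canonically normalized singlet Higgs $\sigma$, where $\phi=(\sigma+i\pi)1_N/\sqrt{2N}$. Through second order in $\sigma$, each cubic vertex in the chain has a leg of zero momentum and the quartic vertex has two, so all phases equal one. Only singlet fields propagate. With $A=G^0$ and $e=g/\sqrt{2N}$, the vertices needed are

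$$e\,m_Z\,\sigma A_\mu A_\mu+eA_\mu(\pi\partial_\mu\sigma-\sigma\partial_\mu\pi)+\tfrac12e^2\sigma^2A_\mu A_\mu .$$

The seagull, $A$ exchange and $\pi$ exchange give, as the coefficient of $|\sigma(p)|^2$ in $\int\!\!\int{\cal D}^{00}_{\mu\mu}$,

$$\frac{4e^2}{m_Z^4}\left[-1+m_Z^2\left(\frac3{p^2+m_Z^2}+\frac\xi{p^2+\xi m_Z^2}\right)+\frac{p^2}{p^2+\xi m_Z^2}\right]=\frac{12e^2}{m_Z^2(p^2+m_Z^2)} .$$

Writing the quadratic term of the effective action as $\frac12\sigma\Sigma\sigma$, we find

$$\Sigma^{(3)}_{\rm pole}(p)=-\Delta_\epsilon\,\frac{3N(1-n)^2g^6}{4\pi^4m_Z^4\det\theta}\;\frac1{p^2+m_Z^2}.\tag{13}$$

The gauge parameter has cancelled, which is a check on the calculation.

A counterterm made of star products and derivatives contributes a polynomial to $\Sigma(p)$, so it cannot cancel (13). The constants of lower order are fixed up to finite renormalizations, and these change the pole only from four loops on. This completes the proof of the theorem.

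### 3.6 Renormalization constants

By section 3.2, the constants can be taken from known commutative results [17, 15] in the limit $K\to\infty$. At one loop the bosonic and ghost constants are

$$
\begin{aligned}
\delta Z_G&=\Delta_\epsilon g^2\left[\left(\tfrac{13}6-\tfrac\xi2-\tfrac{2n}3\right)N-\tfrac M6\right],&\delta Z_\phi&=\Delta_\epsilon g^2N\,\tfrac{3-\xi}2,\\
\delta Z_g&=-\Delta_\epsilon g^2N\,\tfrac{3+\xi}4,&\delta Z_c&=\Delta_\epsilon g^2N\,\tfrac{3-\xi}4,\\
\lambda\,\delta Z_\lambda&=\Delta_\epsilon\left[2(N+M)\lambda^2-\xi N\lambda g^2+\tfrac38Ng^4\right],&\delta v/v&=\Delta_\epsilon g^2N\,\tfrac\xi2,\\
\delta_0\mu^2/\mu^2&=\Delta_\epsilon\left[2(N+M)\lambda-\tfrac\xi2Ng^2\right],&\kappa&=\Delta_\epsilon\left[6\lambda^2+\tfrac38g^4\right].
\end{aligned}
$$

With the tree value $\chi=M\mu^2/(2\lambda)$, Eq. (6) gives

$$\lambda\,\frac{\delta\mu^2}{\mu^2}=\Delta_\epsilon\left[2(N-2M)\lambda^2-\tfrac\xi2N\lambda g^2-\tfrac38Mg^4\right].$$

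For $N=2$, $M=1$, $n=0$ and $\xi=1$, these formulas reproduce all seven constants that Ref. [6] found diagram by diagram. They also show that the absence of a $\lambda^2$ term in its $\delta\mu^2$ is special to $N=2M$.

At two loops the mass counterterm involves the one loop condensate, which for $M=N$ is

$$\langle{\rm Tr}\,\phi^\dagger\phi\rangle=\frac{N^2}2\int\frac{d^dk}{(2\pi)^d}\left[\frac1{k^2+2\lambda v^2}+\frac1{k^2+\xi m_Z^2}\right].$$

So $\delta\mu^2$ contains logarithms of the masses, as it does in NC $\phi^4$ theory [10]. It can depend on $\theta$ from three loops on. The other constants never depend on $\theta$. In particular, the two loop running of the gauge coupling is

$$\beta(g)=-\frac{g^3}{16\pi^2}\,\frac{22N-M-4nN}6-\frac{g^5}{(16\pi^2)^2}\,\frac{34N^2-4NM-16nN^2}3 .$$

## 4. Summary

The constants that renormalize the broken $U(2)$ model at one loop suffice for every $U(N)$ model of the form (1) through two loops, once the fermion field and mass are included. They also suffice to all orders at genus zero. This holds for any number of external legs and in any $R_\xi$ gauge. The multi-trace counterterms of the commutative theory leave only one remnant, the condensate term in (6).

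For the completely broken theory the result is sharp. Without fermions the theory is renormalizable through two loops and not at three. Three loop renormalizability selects exactly one adjoint Majorana fermion, although its mass is arbitrary and the model is not supersymmetric.

The analysis has some limits. It is Euclidean and assumes that $\theta$ is invertible. For $M<N$ it concerns UV divergences at a fixed IR regulator. We do not claim that the regulator can be removed beyond one loop, and the singularity (11) suggests that in general it cannot. Finally, we have not decided whether the $n=1$ model remains renormalizable at four loops.

## Appendix A. Proof of the lemma

We first perform the integrations that see no phase, and control them by a flow equation in $T$. Flow equations were introduced into renormalization theory by Polchinski and combined with minimal subtraction by Kopper and Smirnov [18]. The remaining integrations are oscillatory integrals of the kind used by Rieffel [19].

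**Definitions.** Set the renormalization scale to one. Let $q$ assign momenta to all lines and legs of $\Gamma$, with conservation at each vertex.

For a subgraph $H$, multiply its propagators $D^T$ and its vertex polynomials, without phases, at momenta $q+\ell$. Integrate the four dimensional components of $\ell$ over $Y\cap\Lambda(H)$ and the transverse components over all of $\Lambda(H)$. Add the terms in which disjoint trivial 1PI subgraphs are replaced by counterterms, and call the result $R_T(H)$.

Let $w(H)$ be its mass dimension at $\epsilon=0$. For unions of 1PI graphs this agrees with (7). For large ${\rm Re}\,\epsilon$ all Schwinger integrals converge, because the transverse integrations supply the $\epsilon$th power of the Symanzik polynomial.

Let ${\cal B}$ be the class of smooth functions of $(q,m)$ which, for bounded $m$, obey

$$|\partial^\beta a|\le C_\beta(1+|q|)^\rho$$

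for all derivatives, with $\rho$ independent of $\beta$. This class is closed under products. It is also closed under multiplying by a rapidly decreasing function of one line momentum and then integrating over a loop through that line. To see this, shift the loop momentum so that the decreasing function depends on it alone.

The same holds for transverse integrations, defined as in Ref. [20]. Such an integration is an ordinary integral over the components along the other vectors, followed by an analytically continued radial integral. On smooth rapidly decreasing functions it is entire in $\epsilon$ and bounded by finitely many derivatives. Index contractions produce only polynomials in $\epsilon$.

Put $y=(T^\epsilon-1)/\epsilon$ and $L=L(\Gamma)$. We call $R_T(H)$ *regular* if

$$R_T(H)=T^{-w(H)/2}\sum_{j=0}^{L(H)}y^j\,a_j(\sqrt T\,q,\sqrt T\,m;\epsilon),\tag{A1}$$

where the $a_j$ take values in ${\cal B}$, are meromorphic for ${\rm Re}\,\epsilon>-1/(2L)$, and are holomorphic at $\epsilon=0$. Vertex polynomials and the propagators $D^T$ have this form.

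**Induction.** We show that under (7) every $R_T(H)$ is regular, by induction on the number of lines and vertices.

Suppose first that $H$ has a bridge, an isolated vertex, or a trivial 1PI component together with another component. Then $R_T(H)$ is a product of smaller regular factors, and so is regular.

Otherwise $H$ is either a trivial 1PI graph or a disjoint union of nontrivial 1PI graphs. Counterterms do not depend on $T$, and the families of subtracted subgraphs that avoid a line $e$ are exactly those of $H-e$. Hence

$$T\partial_TR_T(H)=\sum_{e\in H}\int_e\big(T\partial_TD^T_e\big)\,R_T(H-e).\tag{A2}$$

Here $\int_e$ is the integration over the loop that is lost when $e$ is removed. It always includes the transverse components. It includes the four dimensional ones if a loop of $Y\cap\Lambda(H)$ passes through $e$.

By (3), $T\partial_TD^T_e$ is rapidly decreasing, and the transverse integration scales as $T^\epsilon=1+\epsilon y$. By the induction hypothesis, the right side of (A2) is therefore

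$$T^{-w/2}(1+\epsilon y)\sum_{j<L(H)}y^j\,b_j(\sqrt T\,q,\sqrt T\,m;\epsilon),$$

where $w=w(H)$ and the $b_j$ have the properties required of the $a_j$.

For large ${\rm Re}\,\epsilon$, every term of $R_T(H)$ with an uncontracted loop vanishes as $T\to0$. The initial value is thus $C(H)$ if $H$ is trivial, and zero otherwise. We integrate from $T=0$ after expanding each $b_j$ in a Taylor series through degree $w$. If $w<0$, nothing is expanded. Three kinds of terms arise.

(i) *The remainder.* Put $T'=\tau T$, so that $y'=\tau^\epsilon y+(\tau^\epsilon-1)/\epsilon$. Taylor's theorem gives ${\cal B}$ bounds on the integrand of order

$$\tau^{-1/2+L\min(0,{\rm Re}\,\epsilon)}(1+|\ln\tau|)^L,$$

with $\rho$ increased by at most $\max(0,w+1)$. This is integrable on $0<\tau<1$, so the result is regular.

(ii) *Terms of degree $p<w$.* These are $T^z$ times a polynomial in $y$, with $z=(p-w)/2\ne0$. On such expressions $T\partial_T$ acts as $z+(1+\epsilon y)\partial_y$. This operator is triangular with eigenvalues $z+j\epsilon$, so its inverse is holomorphic at $\epsilon=0$. The primitive obtained in this way is a sum of powers $T^{z+j\epsilon}$ with $j\ge1$. It therefore vanishes at $T=0$ for large ${\rm Re}\,\epsilon$, as required, and it is regular.

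(iii) *The term of degree $w$.* It has the form $(1+\epsilon y)P(y)$, where $P$ is polynomial in $y$ and homogeneous of degree $w$ in $(q,m)$. Since $T\partial_Ty=1+\epsilon y$, and $T=0$ corresponds to $y=-1/\epsilon$, its integral is

$$\int_0^yP(y')\,dy'+\int_{-1/\epsilon}^0P(y')\,dy'.\tag{A3}$$

The first part is regular. The second is a polynomial in $(q,m)$ that does not depend on $T$. If $H$ is trivial, its pole part is the overall divergence of the ordinary graph, which $C(H)$ cancels by definition. If $H$ is nontrivial, $w<0$ by (7) and this term is absent.

This completes the induction. Without hypothesis (7), the same steps still give a meromorphic continuation for every graph, including the vacuum graphs in (6).

**Full propagators.** If all fields are massive, $D-D^T$ is a Schwartz function. Write $D=D^T+(D-D^T)$ on each line. The amplitude with full propagators is then obtained from the $R_T(H)$ by adding rapidly decreasing lines one at a time. It is again in ${\cal B}$ and holomorphic at $\epsilon=0$.

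**Oscillatory integrations.** It remains to multiply by the phase and the test function, and to integrate over the external momenta and the four dimensional $k_j,k_j',\ell_b$. Use the $P_b$ as some of the coordinates on the external momenta. Since $\theta$ is invertible, (5) is a nondegenerate quadratic form in $x=(k_j,k_j',\ell_b,P_b)$.

The operator

$$(1+|\nabla\Theta|^2)^{-1}(1-i\nabla\Theta\cdot\nabla)$$

leaves $e^{i\Theta}$ unchanged. Each integration by parts with it gains one power of $|x|^{-1}$, while differentiation does not worsen the growth of a function in ${\cal B}$. After finitely many steps the integral converges absolutely, locally uniformly in $\epsilon$.

For large ${\rm Re}\,\epsilon$ this operation commutes with the Schwinger integrations, so it gives the dimensionally regularized amplitude. Hence $R(\Gamma)$ is finite. ∎

**The graphs of section 3.5.** Here (7) fails only for the pair $H$, which has $w(H)=0$ and no trivial 1PI subgraphs. The term (iii) is $T^{2\epsilon}b$, where $b$ is the value at $q=m=0$. Its integral has the simple pole $b/(2\epsilon)$.

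At $\epsilon=0$, $b$ equals $1/(16\pi^2)$ times the angular average of the coefficient of $\ell^{-4}$ in the integrand at large $\ell$. This agrees with the pole used in section 3.5.

Now add $H$ to the list of subtracted subgraphs, with this pole as its counterterm. Eq. (A2) remains valid. Any larger subgraph is either $H$ with bridges or isolated vertices added, which factorizes, or $\Gamma$ itself, which has $w<0$. The induction therefore goes through, and the subtracted amplitude is finite. The pole of $\Gamma$ is thus the pole of $H$ times the remaining factors, as used in deriving (12).
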